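\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}

\numberwithin{equation}{section}

\begin{document}

\title[Waves and the genus two Goeritz group]{Waves and the genus two Goeritz group of the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the primitive pairs and triples of the genus two Heegaard splitting of $\mathbb S^3$ form a tree, and deduce Akbas's presentation of the Goeritz group. The proof applies one elementary lemma on waves to a reducing curve, once in each handlebody.
\end{abstract}

\maketitle

\section{Introduction}

The Goeritz group $\HH_2$ consists of the orientation-preserving homeomorphisms of $\mathbb S^3$ that preserve each side of a genus two Heegaard splitting, taken up to isotopy through such maps. Generators were found by Goeritz \cite{Goe}, and again by Scharlemann \cite{Sc}. Akbas \cite{Ak} showed that the graph in Scharlemann's argument is a tree and obtained a finite presentation. Cho \cite{Ch} shortened the proof by showing that the complex of primitive disks is contractible and finding the tree inside it. In higher genus, Iguchi \cite{Ig} has recently announced a proof that the generators proposed by Powell suffice.

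In this paper, we prove the results of Akbas and Cho by a direct descent. A reducing curve bounds a disk in each handlebody. The disk on one side singles out a move that simplifies a given pair of meridians. The disk on the other side shows that this move takes a standard pair to a standard pair (Lemma \ref{key}). From this we obtain Cho's tree and the contractibility of the complex (Theorem \ref{tree}, Corollary \ref{contr}), and then the presentation (Theorem \ref{pres}). The last section compares the argument with earlier ones and records what it owes to them.

We write $(V,W;\Sigma)$ for the splitting. A \emph{curve} is an essential simple closed curve in $\Sigma$, often identified with its isotopy class. Curves are drawn in pairwise minimal position and without triple points, for instance as slightly perturbed hyperbolic geodesics. We use the bigon criterion: a curve is in minimal position with another curve, or with a properly embedded arc, if and only if they form no bigon \cite[Section 1.2]{FM}.

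A \emph{meridian} of a handlebody is a curve that bounds a disk in it. The disk is unique up to isotopy, and disjoint meridians bound disjoint disks, so we work with meridians in place of disks. A meridian of $V$ is \emph{primitive} if it meets some meridian of $W$ in exactly one point. A \emph{reducing curve} is a separating curve that is a meridian of both $V$ and $W$.

\section{Waves in a handlebody}

The material of this section is known (see Section 6), and we include the proofs. Let $H$ be either $V$ or $W$. A \emph{pair} or \emph{triple} of $H$ is a set of two or three disjoint, nonisotopic, nonseparating meridians. A pair cuts $\Sigma$ into a 4-holed sphere. Its disks cut $H$ into a ball, so every curve missing the pair is a meridian. A triple cuts $\Sigma$ into two pairs of pants, each bounded by one copy of each of the three curves.

Fix a meridian $c$ of $H$, and let $n(a)$ be the geometric intersection number of a curve $a$ with $c$. A pair or triple that meets $c$ cuts it into essential arcs. Such an arc is a \emph{wave} if both its ends lie on the same boundary circle of the cut surface. There is always a wave: intersect the disk bounded by $c$ with the disks of the pair or triple, remove circles of intersection, and take an outermost subdisk.

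Call a member $a_1$ of a triple $\{a_1,a_2,a_3\}$ \emph{dominant} if
\[
n(a_1)>n(a_2)+n(a_3).
\]
For each of the two pairs of pants, \emph{$a_1$ is dominant if and only if that pair of pants contains a wave at $a_1$}. Indeed, a wave at $a_1$ forces every arc starting on $a_2$ or $a_3$ to end on $a_1$. If there is no such wave, then every arc starting on $a_1$ ends on $a_2$ or $a_3$. In particular, a triple that meets $c$ has exactly one dominant member.

\begin{lemma}\label{wave}
Suppose that $c$ meets a pair $P$, and let $S$ be $\Sigma$ cut along $P$.
\begin{enumerate}
\item Exactly one triple containing $P$ has its dominant member in $P$.
\item Write this triple as $\{a_1,a_2,a_3\}$, with $P=\{a_1,a_2\}$ and $a_1$ dominant. Name the boundary circles of $S$ so that its pairs of pants are bounded by $a_1^+,a_2^+,a_3$ and by $a_1^-,a_2^-,a_3$. Then, for each sign, the corresponding pair of pants contains a wave at $a_1^\pm$ that cuts off an annulus containing $a_2^\pm$.
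\item No copy of one curve of $P$ is joined by arcs of $c\cap S$ to both copies of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a wave $\omega\subset S$, at a boundary circle $x$. It cuts off an annulus $F$ containing a second boundary circle $y$, and every arc starting on $y$ ends on $x\cap F$. So $x$ carries more endpoints than $y$, and they are copies of different curves, say $x=a_1^+$ and $y=a_2^+$.

Let $a_3$ be the frontier of a thin neighborhood of $a_1^+\cup F$ in $S$. It separates $a_1^+\cup a_2^+$ from $a_1^-\cup a_2^-$, so $\{a_1,a_2,a_3\}$ is a triple. It meets $c$ once for each endpoint on $a_1^+-F$. Hence $n(a_3)\le n(a_1)-n(a_2)-2$, and $a_1$ is dominant.

Let $\{a_1,a_2,a\}$ be any triple whose dominant member is in $P$. That member is $a_1$, since $n(a_1)>n(a_2)$. So there is a wave $\omega'$ at $a_1^-$ that misses $a$. It also misses $a_1^+\cup F$, and hence the curve $a_3$ as drawn above. Since $\omega'$ cuts $S$ into an annulus and a pair of pants, only one nonperipheral curve of $S$ misses it. Thus $a=a_3$, which proves (1).

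Statement (2) holds because $a_1$ is dominant. It shows that every arc starting on $a_2^\pm$ ends on the copy $a_1^\pm$ with the same sign, which gives (3).
\end{proof}

Let $\TT$ be the graph whose vertices are the pairs and triples of $V$, with an edge joining each triple to each of the three pairs in it. For a nonseparating meridian $d$ of $V$, let $\TT_d$ be the subgraph spanned by the vertices that contain $d$.

Now let $c$ be a separating meridian of $V$. Its disk cuts $V$ into two solid tori, whose meridians are the only nonseparating meridians missing $c$. So $c$ meets every triple, and misses exactly one pair, which we denote by $P_c$. Orient an edge of $\TT$ toward its triple if its pair contains the dominant member of that triple, and toward its pair otherwise. Then exactly one edge leaves each triple, and no edge leaves $P_c$. By Lemma \ref{wave}(1), exactly one edge leaves every other pair.

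Along two consecutive edges
\[
\{a_1,a_2\}\longrightarrow\{a_1,a_2,a_3\}\longrightarrow\{a_2,a_3\},
\]
the dominant curve $a_1$ is discarded, and the sum of $n$ over the pair strictly decreases. Hence the oriented path from any vertex is finite and ends at $P_c$. We call it the \emph{descent toward $c$}.

\begin{lemma}\label{big}
The graph $\TT$ is a tree, and each $\TT_d$ is a subtree.
\end{lemma}

\begin{proof}
Every vertex descends to $P_c$, so $\TT$ is connected. At most one edge leaves each vertex, so a cycle would be coherently oriented and would give an infinite descent. Thus $\TT$ is a tree.

Given $d$, choose $c$ to miss $d$. Then $d$ is never dominant, so every vertex of $\TT_d$ descends to $P_c$ within $\TT_d$.
\end{proof}

\section{Descent toward a reducing curve}

A \emph{frame} consists of the following:
\begin{itemize}
\item a pair $\{a_1,a_2\}$ of $V$ and a pair $\{b_1,b_2\}$ of $W$, such that $a_i$ meets $b_i$ in one point and misses $b_j$ for $j\ne i$;
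\item an arc $\tau$ from $a_1$ to $a_2$ that misses $b_1\cup b_2$ and meets $a_1\cup a_2$ only at its ends.
\end{itemize}
The four curves cut $\Sigma$ into an annulus, and $\tau$ cuts this annulus into a disk. The band sum $a_3$ of $a_1$ and $a_2$ along $\tau$ is a meridian of $V$ that meets $b_1$ once. So $a_1,a_2,a_3$ are primitive, and the frame determines the edge of $\TT$ from $\{a_1,a_2\}$ to $\{a_1,a_2,a_3\}$. Let $T_0$ be the union of the edges determined by frames.

We fix one frame as follows. By Waldhausen's uniqueness theorem for Heegaard splittings of $\mathbb S^3$ \cite{Wa}, we may take
\[
\mathbb S^3=\{(z,u,v)\in\mathbb C\times\mathbb R^2: |z|^2+u^2+v^2=1\},
\]
with $V$ a thin metric neighborhood of the theta graph $\{v=0,\ z^3\in[0,1]\}$. For $k=1,2,3$, the sphere $u=0$ meets $V$ in a disk around the edge $\arg z=2\pi k/3$. Let $a_k$ be its boundary. The sphere $v=0$ meets $W$ in three disks. For $i=1,2$, let $b_i$ bound the one between edges $i$ and $3$. Let $\tau$ be an arc from $a_1$ to $a_2$ on the boundary of the remaining one. This is the \emph{model frame}, and its band sum is $a_3$. The rotations
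\[
\alpha(z,u,v)=(z,-u,-v),\quad \gamma(z,u,v)=(\bar z,-u,v),\quad
\delta(z,u,v)=(e^{2\pi i/3}z,u,v)
\]
represent elements of $\HH_2$, and satisfy
\begin{equation}\label{finite}
\alpha^2=\gamma^2=\delta^3=[\alpha,\gamma]=[\alpha,\delta]=1,\qquad \gamma\delta\gamma=\delta^{-1}.
\end{equation}
The map $\alpha$ takes each of $a_1,a_2,a_3,b_1,b_2$ to itself and reverses its orientation. The map $\gamma$ preserves $a_3$ and exchanges the indices $1$ and $2$. The map $\delta$ permutes $a_1,a_2,a_3$ cyclically.

Recall that a homeomorphism of $\Sigma$ taking a pair of a handlebody to a pair extends over that handlebody, uniquely up to isotopy. Thus $\HH_2$ is the subgroup of the mapping class group of $\Sigma$ whose elements take pairs to pairs for both $V$ and $W$.

\begin{lemma}\label{trans}
The group $\HH_2$ acts transitively on the edges of $T_0$. If a triple lies in $T_0$, then so do all three of its edges.
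\end{lemma}

\begin{proof}
In any frame, orient $a_i$ so that $\tau$ lies on its left, and orient $b_i$ to cross $a_i$ positively. Any two frames then have regular neighborhoods that match by an orientation-preserving homeomorphism. This map extends over the complementary disk, and the result lies in $\HH_2$. The second statement follows, since $\delta$ permutes the three edges at the model triple cyclically.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{key}
Let $P$ be a pair in $T_0$, and let $c$ be a reducing curve that meets $P$. Then the first edge of the descent from $P$ toward $c$ lies in $T_0$.
\end{lemma}

\begin{proof}
Take a frame for $P$, with curves $a_1,a_2,b_1,b_2$. Apply Lemma \ref{wave} to $V$, exchanging the indices of the frame if necessary. The edge in question leads to a triple $\{a_1,a_2,a_3\}$. In the pair of pants bounded by $a_1^+,a_2^+,a_3$ there is a wave $\omega$ at $a_1^+$, which cuts off an annulus $F$ containing $a_2^+$. It is enough to find an arc in $F$ from $a_1^+$ to $a_2^+$ that misses $b_1\cup b_2$. Such an arc completes the four curves to a frame with band sum $a_3$.

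In $S$, the curve $b_i$ becomes an arc from $a_i^+$ to $a_i^-$. So at most one component of $b_1\cap F$ has an end on $a_1^+$. The others have both ends on $\omega$, and we call them \emph{crossing arcs}. Since $b_1$ forms no bigon with $\omega$, each crossing arc separates $a_1^+\cap F$ from $a_2^+$ in $F$.

Cut $F$ along $b_1$, and let $F_0$ be the annulus containing $a_2^+$. Then $\omega_0=F_0\cap\omega$ is a single arc. Indeed, if there are crossing arcs, then $\omega_0$ has the same ends as the one nearest to $a_2^+$. If there are none, then $F_0$ is $F$ with at most one corner cut off.

We claim that $\omega_0$ meets $b_2$ exactly once. It is properly embedded in the one-holed torus $X$ obtained by cutting $\Sigma$ along $a_1\cup b_1$. In the pair of pants obtained by cutting $X$ along $a_2$, it separates $a_2^+$ from $a_2^-$. There is only one such arc up to isotopy, and it can be drawn to meet $b_2$ once. Since $\omega_0$ forms no bigon with $b_2$, the claim follows.

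Suppose that there is a crossing arc. Then $\omega_0$ leaves $b_1$, crosses $b_2$ once, and returns to the side of $b_1$ from which it left, namely the side facing $F_0$. In $\Sigma$ cut along $b_1\cup b_2$, the two halves of $\omega_0$ join one copy of $b_1$ to both copies of $b_2$. But $c$ is also a meridian of $W$, so this contradicts Lemma \ref{wave}(3) for $W$.

Therefore there are no crossing arcs, and $F_0$ meets $a_1^+$. By the claim, $b_2\cap F_0$ is a single arc, from $a_2^+$ to $\omega_0$. It does not separate the annulus $F_0$, so the required arc exists.
\end{proof}

\section{The tree of primitive pairs and triples}

Let $T$ be the subgraph of $\TT$ spanned by the pairs and triples whose members are all primitive. Let $\PP(V)$ be the simplicial complex whose vertices are the primitive meridians, and whose edges and triangles are these pairs and triples. These are the graph and the complex studied in \cite{Ch}.

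\begin{theorem}\label{tree}
The graph $T$ is a tree, and $T=T_0$.
\end{theorem}

\begin{proof}
Let $c$ be a reducing curve, for example the boundary of a neighborhood of $a_1\cup b_1$ in a frame. By Lemmas \ref{trans} and \ref{key}, the descent toward $c$ from any vertex of $T_0$ stays in $T_0$. So $T_0$ is a subtree of $\TT$, and it contains $P_c$ for every reducing curve $c$.

We know that $T_0\subset T$. For the converse, let $d$ be primitive, and let $d'$ be a meridian of $W$ that meets it once. The boundary $c$ of a neighborhood of $d\cup d'$ is a reducing curve that misses $d$. Hence $T_0\cap\TT_d$ contains $P_c$.

Now let $\sigma$ be a vertex of $T$. The subtrees $T_0$ and $\TT_d$, for $d\in\sigma$, meet pairwise. Finitely many subtrees of a tree that meet pairwise have a common vertex \cite[I.6.5]{Se}. So some vertex of $T_0$ contains $\sigma$. By Lemma \ref{trans}, the vertex $\sigma$ lies in $T_0$, together with its three edges if it is a triple. Thus $T=T_0$.
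\end{proof}

The two corollaries below recover the other results of \cite{Ch} on primitive disks. They are not needed for the presentation.

\begin{cor}\label{contr}
The complex $\PP(V)$ and the links of its vertices are contractible.
\end{cor}

\begin{proof}
After barycentric subdivision, the link of $d$ is $T\cap\TT_d$. This is a nonempty intersection of two subtrees, and hence a tree. The subdivided complex is obtained from the tree $T$ by attaching a cone along each of these subtrees, which does not change the homotopy type.
\end{proof}

\begin{cor}\label{surgery}
Let $D$ and $E$ be disks in $V$ with primitive boundaries, whose intersection is minimal and nonempty. Then surgery on $E$ along any outermost subdisk of $D$ gives two disks with primitive boundaries.
\end{cor}

\begin{proof}
Put $d=\partial D$ and $f=\partial E$. The outermost subdisk meets $\Sigma$ in an arc $\rho\subset d$ with both ends on one side $f^+$ of $f$. Choose a reducing curve $c$ that misses $d$, and descend toward $c$ from a vertex of $T\cap\TT_f$. The final pair contains $d$, so it does not contain $f$. Hence $f$ is dominant in some triple $Q$ of $T$, and $c$ has a wave $\omega$ for $Q$ at the other side $f^-$.

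Up to isotopy, a thin neighborhood of $f^-\cup\omega$ is one pair of pants of $Q$. The arc $\rho$ misses it, and so is an essential arc in the other pair of pants. Surgery along $\rho$ therefore gives the two members of $Q$ other than $f$.
\end{proof}

\section{The presentation of $\HH_2$}

We return to the model frame. Let $e$ be the edge from $P=\{a_1,a_2\}$ to $Q=\{a_1,a_2,a_3\}$, and let $\HH_P$, $\HH_Q$ and $\HH_e$ be the stabilizers. The group $\HH_2$ acts on the tree $T$, takes pairs to pairs, and is transitive on edges. So $e$ is a fundamental domain, and \cite[I.4.1, Theorem 6]{Se} gives
\begin{equation}\label{amalgam}
\HH_2=\HH_P*_{\HH_e}\HH_Q.
\end{equation}

Let $c_0$ be the core of the annulus obtained by cutting $\Sigma$ along $a_1,b_1,a_2,b_2$. It is a reducing curve. Write $t_x$ for the Dehn twist about $x$. A mapping class that preserves each of the four curves with its orientation can be supported in the annulus, and so is a power of $t_{c_0}$. Put
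\[
\beta=(t_{a_1}t_{b_1})^3,\qquad \beta'=(t_{a_2}t_{b_2})^3.
\]
These are the half twists of the two sides of $c_0$. They commute, and $\beta^2=\beta'^2=t_{c_0}$ by the chain relation \cite[Section 4.4]{FM}. Each reverses the two curves on its own side and fixes the other two, so both lie in $\HH_P$.

Since $\alpha$ preserves the four curves, it commutes with $\beta$ and $\beta'$. Also $\gamma\beta\gamma=\beta'$. The element $\alpha\beta\beta'^{-1}$ preserves all four orientations, so it is a power of $t_{c_0}$. Its square is trivial and $t_{c_0}$ has infinite order, so it is trivial. Hence
\begin{equation}\label{infinite}
[\alpha,\beta]=1,\qquad \gamma\beta\gamma=\alpha\beta.
\end{equation}

\begin{lemma}\label{stab}
Each element of $\HH_P$ has a unique expression $\beta^k\alpha^i\gamma^j$, with $k\in\mathbb Z$ and $i,j\in\{0,1\}$. It lies in $\HH_e$ if and only if $k=0$.
\end{lemma}

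\begin{proof}
Let $g\in\HH_P$, so that the reducing curve $g(c_0)$ misses $P$. If it met $\{b_1,b_2\}$, then by Lemma \ref{wave}(2) for $W$ it would have a wave separating the two copies of some $b_l$. That wave would cross $a_l$, which joins those copies, a contradiction. Only one pair of $W$ misses $g(c_0)$, so $g$ preserves $\{b_1,b_2\}$.

Thus there is a unique $j$ such that $g\gamma^{-j}$ preserves each of the four curves. This map preserves algebraic intersection numbers, so for each $l$ it keeps or reverses the orientations of $a_l$ and $b_l$ together. There is then a unique $i$ such that $g\gamma^{-j}\alpha^{-i}$ keeps those of $a_2$ and $b_2$. After a further multiplication by $\beta^{-1}$ if necessary, it keeps all four, and is a power of $t_{c_0}=\beta^2$. This gives the expression, and $k$ is unique because $\beta$ has infinite order.

Both $\alpha$ and $\gamma$ preserve $a_3$. Since $c_0$ meets $a_3$ essentially, no nontrivial power of $t_{c_0}$ preserves $a_3$ \cite[Proposition 3.2]{FM}. The same is therefore true of $\beta$.
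\end{proof}

\begin{theorem}\label{pres}
The group $\HH_2$ is generated by $\alpha,\beta,\gamma,\delta$, with defining relations
\[
\alpha^2=\gamma^2=\delta^3=[\alpha,\beta]=[\alpha,\gamma]=[\alpha,\delta]=1,\qquad
\gamma\beta\gamma=\alpha\beta,\qquad \gamma\delta\gamma=\delta^{-1}.
\]
\end{theorem}

\begin{proof}
The relations \eqref{infinite} and $\alpha^2=\gamma^2=[\alpha,\gamma]=1$ bring any word in $\alpha,\beta,\gamma$ to the form in Lemma \ref{stab}, so they present $\HH_P$. The same lemma gives $\HH_e=\langle\alpha,\gamma\rangle\cong\mathbb Z_2\times\mathbb Z_2$.

Since $\delta$ permutes the three edges at $Q$ cyclically, $\HH_Q$ is generated by $\alpha,\gamma,\delta$ and has order $12$. The relations \eqref{finite} define a group of order $12$, so they present $\HH_Q$. The theorem now follows from \eqref{amalgam}.
\end{proof}

This is the presentation in \cite[Theorem 2]{Ak}. Eliminating $\alpha=\gamma\beta\gamma\beta^{-1}$ leaves the three generators $\beta,\gamma,\delta$, as in \cite{Ch}.

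\section{Comparison with the earlier arguments}

The facts about waves in Section 2 go back to Masur \cite[Section 4]{Ma}. Hamenst\"adt and Hensel \cite[Sections 4 and 5]{HH} prove them by the same count in a pair of pants, and use them to construct a tree for the handlebody group. The tree $\TT$ also comes from McCullough's contractibility theorem \cite{Mc}, and is central to the work of Cho and McCullough \cite{CM}. The subtree $T$ and its use through \eqref{amalgam} are due to Cho \cite{Ch}, who identifies $T$ with the tree of Scharlemann and Akbas. Our computation of $\HH_P$ follows \cite[Section 2]{Sc}.

Taking outermost disks of a reducing sphere in both handlebodies is an idea of Scharlemann \cite[Lemma 4]{Sc}. He compares them with a second reducing sphere, and must then treat a residual case of slopes by a separate three-dimensional argument. Akbas, who also uses waves, proves that the descent is unique by a long analysis of arc configurations. Palaparthi and Panda \cite{PP} give a reduction algorithm that relies on lemmas from both papers. When the waves are taken with respect to pairs, no residual case arises, and uniqueness is Lemma \ref{wave}(1).

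The closest argument is Cho's. The arc excluded in Lemma \ref{key} is the one that gives the subword $xy^{\pm1}x^{-1}$ in the proof of \cite[Theorem 2.3]{Ch}, and in the streamlined criterion of Cho and Koda \cite[Lemma 1.2]{CK}. There the arc lies on a primitive meridian. To exclude it, one shows that the whole word is cyclically reduced and appeals to the form of primitive elements of a free group \cite{OZ}. Cho's proof also needs disjoint dual disks for every primitive pair, which is a case of Gordon's theorem \cite{Gor}. It then obtains the tree from a general contractibility criterion, proved by deforming maps of spheres.

The change made here is to descend toward a reducing curve, and to do so within $T_0$. The arc then lies on a meridian of $W$, so it is excluded by the same wave lemma that defined the descent. Primitive words, Gordon's theorem and the contractibility criterion are not used. The existence of disjoint duals, the contractibility of $\PP(V)$ and the surgery theorem are instead consequences of the tree.

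\end{document}
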